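\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathscr{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title[Entropy of two spherical twists]{Entropy of two spherical twists via the octahedral axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy $h_t$ of an autoequivalence of a triangulated category measures how many cones are needed to build the iterated images of a generator.
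For the composition of the twists around two spherical objects, Barbacovi and Kim determined $h_0$, and in some cases $h_t$, by means of spherical functors and the Serre functor of a graded Kronecker quiver.

We give a short proof of their theorem that uses only the triangles defining the twists, Serre duality and the octahedral axiom.
The same proof removes their hypothesis on the degrees of the morphisms between the two objects, and it gives $h_t$ for every $t$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} attached to an exact endofunctor $\Phi$ of a triangulated category its \emph{entropy} $h_t(\Phi)$, a function of $t \in \mathbb{R}$.
The value $h_0(\Phi)$ is known as the \emph{categorical entropy}.
The twist around one spherical object was treated by Ouchi \cite{Ouchi}, and the composition of two such twists by Barbacovi and Kim \cite{BK}.

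The proof in \cite{BK} combines several results.
By \cite{Barbacovi}, the composition is the twist around a single spherical functor, whose cotwist is a shift of the Serre functor of a graded Kronecker quiver.
By \cite{Kim}, the entropies of a twist and of its cotwist can be compared under a generation condition, which is checked using the inverse dualizing bimodule.
The powers of the Serre functor are then taken from \cite{Elagin}.
For $t \neq 0$, the proof also uses the fractional Calabi--Yau property of the $A_2$ quiver and the asymptotic bounds of \cite{FF,EL}.

The purpose of this paper is to prove the theorem directly, with none of these tools.
Throughout, $\T$ is a proper, dg enhanced triangulated category over a field $k$, with a split-generator and a Serre functor.
We fix two $d$-spherical objects $E_1, E_2 \in \T$ with twists $T_1, T_2$, and we put
\[
V = \Hom^\bullet(E_2,E_1), \qquad N = \dim V.
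\]

\begin{thm}\label{thm:zero}
If $N \leq 2$, then $h_0(T_2 \circ T_1) = 0$. If $N \geq 3$, then
\[
h_0(T_2 \circ T_1) = \log \frac{N^2 - 2 + \sqrt{N^4 - 4N^2}}{2} > 0.
\]
\end{thm}

In \cite{BK} this is proved when $\Hom_{D^b(k)}(V,V[d]) = 0$, and it is left open whether that hypothesis is necessary.
Under the same hypothesis, $h_t$ is computed or bounded there for $N \leq 2$.
Our argument treats all $t$ and all $N$ at once.
For $N \geq 2$, set
\[
\mu(t) = \sum_{i,j} \dim V^i \, \dim V^j \, e^{(i-j)t}.
\]
Pairing the terms $(i,j)$ and $(j,i)$ shows that $\mu(t) \geq N^2 \geq 4$.
Hence there is a unique $\lambda(t) \geq 1$ such that
\begin{equation}\label{eq:lambda}
\lambda(t) + \lambda(t)^{-1} = \mu(t) - 2.
\end{equation}

\begin{thm}\label{thm:all}
Define
\[
\ell(t) =
\begin{cases}
(1-d)t & \text{if } N = 0,\\
(\frac43 - d)t & \text{if } N = 1,\\
(2-d)t + \log \lambda(t) & \text{if } N \geq 2 \text{ and } E_1 \text{ is not a shift of } E_2,\\
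(2-2d)t & \text{if } E_1 \text{ is a shift of } E_2.
\end{cases}
\]
Then, for every $t \in \mathbb{R}$,
\[
h_t(T_2 \circ T_1) =
\begin{cases}
\ell(t) & \text{if } E_1 \oplus E_2 \text{ split-generates } \T,\\
\max\{0, \ell(t)\} & \text{otherwise}.
\end{cases}
\]
\end{thm}

Remark~\ref{rmk:compare} explains how to read off the statements of \cite{BK} from this one.

Here is the idea at $t=0$.
Suitably shifted, the orbits of $E_1$ and $E_2$ interlace into one sequence $F_0, F_1, F_2, \dots$, with triangles
\[
F_{n+1} \to V_n \otimes F_n \to F_{n-1}, \qquad \dim V_n = N.
\]
Long exact sequences bound the size of $F_n$ from below by the recurrence $f_{n+1} = N f_n - f_{n-1}$.
The obvious upper bound has a plus sign in place of the minus sign.
We recover the minus sign by carrying the cone of a single non-zero morphism between consecutive terms through the induction, see Lemma~\ref{lem:upper}.

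The other ingredients have well-known precedents.
The sequence $(F_n)$ is the spherical analogue of the helix of an exceptional pair \cite{GR}; see \cite{CN} for such helices on elliptic curves.
The recurrence is the one that governs the Kronecker quiver in \cite{Elagin,BK}.
The inequality behind our lower bound is a graded form of the easiest case of an inequality of Keating \cite[Proposition 7.4]{Keating}; see also \cite{Volkov,BKikuta}.
To pass from $E_1 \oplus E_2$ to a generator we use a telescoping estimate as in \cite{Ouchi,Kim}, and a splitting argument similar to one in \cite{Kim}.

Barbacovi and Kim applied their theorem to a conjecture of Kikuta and Takahashi \cite{KT}.
In Corollary~\ref{cor:KT} we record what becomes of their criterion once the hypothesis on $V$ is removed.

\section{Entropy and subadditive functions}

From now on we fix $t \in \mathbb{R}$ and a split-generator $G$ of $\T$.
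All triangles are distinguished, and $\langle Y \rangle$ is the smallest triangulated subcategory that contains $Y$ and is closed under direct summands.

\begin{dfn}[\cite{DHKK}]
Let $0 \neq X \in \langle Y \rangle$.
The \emph{complexity} $\delta_t(Y,X)$ is the infimum of $\sum_{i=1}^r e^{n_i t}$ over all towers of triangles $X_{i-1} \to X_i \to Y[n_i]$, $1 \leq i \leq r$, in which $X_0 = 0$ and $X$ is a direct summand of $X_r$.
One sets $\delta_t(Y,0) = 0$.
We abbreviate $\delta(X) = \delta_t(G,X)$.
The \emph{entropy} of an exact endofunctor $\Phi$ is
\[
h_t(\Phi) = \lim_{m \to \infty} \frac1m \log \delta(\Phi^m G).
\]
\end{dfn}

By \cite{DHKK}, the limit exists in $[-\infty,\infty)$ and is independent of $G$.

For a finite dimensional graded vector space $W$ and objects $A, X$, put
\[
|W| = \sum_i \dim W^i \, e^{-it}, \qquad p(A,X) = |\Hom^\bullet(A,X)|,
\]
where $\Hom^\bullet(A,X)$ has $\Hom(A,X[i])$ in degree $i$.

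Call a non-negative real function $\nu$ on isomorphism classes of objects \emph{subadditive} if $\nu(0) = 0$, $\nu(X[1]) = e^t \nu(X)$, $\nu(X) \leq \nu(X \oplus X')$, and $\nu(Y) \leq \nu(X) + \nu(Z)$ for every triangle $X \to Y \to Z$.
The function $p(A,-)$ is subadditive by the long exact sequence.
So is $\delta$: by the octahedral axiom, towers for $X \oplus X'$ and $Z \oplus Z'$ concatenate to a tower for $Y \oplus X' \oplus Z'$.
Consequently $\delta \circ \Phi^m$ is subadditive as well.

Evaluating a subadditive function on a tower, we obtain
\begin{equation}\label{eq:nu}
\nu(X) \leq \delta_t(Y,X) \, \nu(Y) \qquad \text{for } X \in \langle Y \rangle.
\end{equation}
In particular,
\begin{equation}\label{eq:basic}
\delta(W \otimes X) \leq |W| \, \delta(X), \qquad p(A,X) \leq p(A,G) \, \delta(X).
\end{equation}
Taking $A = X$ shows that $\delta(X) > 0$ for $X \neq 0$.

\begin{prop}\label{prop:reduction}
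Let $\Phi$ be an exact endofunctor and $E$ an object of $\T$.
Assume that every object $X$ admits a morphism $X \to \Phi X$ with cone in $\langle E \rangle$, and that $\ell = \lim_m \frac1m \log \delta(\Phi^m E)$ exists.
Then $h_t(\Phi) = \ell$ if $\langle E \rangle = \T$, and $h_t(\Phi) = \max\{0,\ell\}$ otherwise.
\end{prop}

\begin{proof}
By \eqref{eq:nu} we have $\delta(\Phi^m E) \leq \delta_t(G,E) \, \delta(\Phi^m G)$, so $\ell \leq h_t(\Phi)$.
If $\langle E \rangle = \T$, we can exchange $E$ and $G$ and get equality.

In general, choose a triangle $G \to \Phi G \to C$ with $C \in \langle E \rangle$.
Its images under the powers of $\Phi$, together with \eqref{eq:nu}, give
\[
\delta(\Phi^m G) \leq \delta(G) + \sum_{j=0}^{m-1} \delta(\Phi^j C) \leq \delta(G) + \delta_t(E,C) \sum_{j=0}^{m-1} \delta(\Phi^j E).
\]
Hence $h_t(\Phi) \leq \max\{0,\ell\}$.

It remains to show that $h_t(\Phi) < 0$ forces $\langle E \rangle = \T$.
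If $h_t(\Phi) < 0$, then \eqref{eq:basic} gives, for large $m$,
\[
\dim \Hom(G,\Phi^m G) \leq p(G,G) \, \delta(\Phi^m G) < 1.
\]
By the hypothesis and the octahedral axiom, some morphism $G \to \Phi^m G$ has its cone in $\langle E \rangle$.
This morphism must be zero, so $G[1]$ is a direct summand of its cone, and $G \in \langle E \rangle$.
\end{proof}

\section{The helix of two spherical objects}

Recall that an object $E$ is \emph{$d$-spherical} if the Serre functor sends it to $E[d]$ and $\Hom^\bullet(E,E) \simeq k[\epsilon]/\epsilon^2$ with $\deg \epsilon = d$.
All we need to know about its twist $T_E$ is that it is a $k$-linear exact autoequivalence which fits into triangles
\begin{equation}\label{eq:twist}
T_E X[-1] \to \Hom^\bullet(E,X) \otimes E \xrightarrow{\ev} X \to T_E X,
\end{equation}
see \cite{ST,AL}.
For $X = E$ this gives $T_E E \simeq E[1-d]$.

In this section we assume that $E_1$ is not a shift of $E_2$.
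Spherical objects are indecomposable, so neither of $E_1, E_2$ is a direct summand of a shift of the other.

\subsection{A sequence of triangles}

Put $\Psi = (T_2 \circ T_1)[d-2]$.
For $m \geq 0$ and $n \geq 1$, define
\[
F_{2m} = \Psi^m E_1, \qquad F_{2m+1} = \Psi^m E_2, \qquad V_n = \Hom^\bullet(F_n, F_{n-1}).
\]

\begin{lem}\label{lem:helix}
We have $V_n \simeq V$ for $n$ odd and $V_n \simeq V^*$ for $n$ even, and there are triangles
\begin{equation}\label{eq:helix}
F_{n+1} \xrightarrow{g} V_n \otimes F_n \xrightarrow{\ev} F_{n-1}.
\end{equation}
With respect to any homogeneous basis of $V_n$, every component $F_{n+1} \to F_n[-j]$ of $g$ is non-zero.
\end{lem}

\begin{proof}
Since $F_2 \simeq T_2 E_1[-1]$, the triangle for $n = 1$ is \eqref{eq:twist} with $(E,X) = (E_2,E_1)$.
For $n = 2$, take \eqref{eq:twist} with $(E,X) = (E_1, E_2[d])$, where $\Hom^\bullet(E_1,E_2[d]) \simeq V^*$ by Serre duality.
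Now apply the equivalence $T_2[-1]$, which sends $E_2[d]$, $E_1$, $T_1E_2[d-1]$ to $F_1$, $F_2$, $F_3$ respectively.
The remaining triangles are the images of these two under the powers of $\Psi$.

If a component of $g$ vanished, the corresponding projection $V_n \otimes F_n \to F_n[-j]$ would factor through $F_{n-1}$.
Then $F_n[-j]$ would be a direct summand of $F_{n-1}$.
This is impossible: up to shifts and order, $F_n$ and $F_{n-1}$ are the images of $E_1$ and $E_2$ under one autoequivalence.
\end{proof}

For $N \leq 1$ the sequence is periodic up to shift.
The case $N=1$ is the computation behind the braid relation of \cite{ST}.

\begin{lem}\label{lem:small}
Let $i \in \{1,2\}$.
If $N = 0$, then $\Psi E_i \simeq E_i[-1]$.
If $N = 1$, then $\Psi^3 E_i \simeq E_i[-2]$.
\end{lem}

\begin{proof}
If $N = 0$, then \eqref{eq:helix} reads $F_{n+1} \simeq F_{n-1}[-1]$.
If $N = 1$, we shift $E_1$, which does not affect $T_1$, so that $V$ lies in degree $0$.
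Then $g \colon F_{n+1} \to F_n$ is non-zero, so it spans $V_{n+1}$.
Comparing \eqref{eq:helix} for $n$ and $n+1$ gives $F_{n+2} \simeq \cone(g)[-1] \simeq F_{n-1}[-1]$.
Hence $F_{n+6} \simeq F_n[-2]$ for all $n \geq 0$.
\end{proof}

\subsection{Growth of the sequence}

Assume now that $N \geq 2$, and write $v_n = |V_n|$, $\mu = \mu(t)$, $\lambda = \lambda(t)$.
By Lemma~\ref{lem:helix} and \eqref{eq:lambda},
\begin{equation}\label{eq:vv}
v_n v_{n+1} = |V| \, |V^*| = \mu = \frac{(1+\lambda)^2}{\lambda}.
\end{equation}

\begin{lem}\label{lem:lower}
For all $m \geq 1$ we have $p(E_1, F_{2m}) \geq e^{-dt} \lambda^m$.
\end{lem}

\begin{proof}
Put $a_0 = e^{-dt}$, and $a_n = p(E_1,F_n)$ for $n \geq 1$.
We claim that
\[
a_{n+1} \geq v_n a_n - a_{n-1} \qquad (n \geq 1).
\]
For $n \geq 2$, this follows by applying $\Hom^\bullet(E_1,-)$ to \eqref{eq:helix}.
For $n = 1$, note in addition that no composite $E_1 \to E_2[i] \to E_1$ is invertible.
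Thus the image of $V \otimes \Hom^\bullet(E_1,E_2)$ in $\Hom^\bullet(E_1,E_1)$ lies in $k\epsilon$, and $|k\epsilon| = a_0$.

By Serre duality, $v_1 a_1 = \mu a_0 \geq (1+\lambda) a_0$.
Suppose that $v_n a_n \geq (1+\lambda) a_{n-1}$ for some $n \geq 1$.
Then the claim gives
\[
a_{n+1} \geq \frac{\lambda}{1+\lambda} \, v_n a_n \geq \lambda a_{n-1}.
\]
By \eqref{eq:vv}, the first of these inequalities says that $v_{n+1} a_{n+1} \geq (1+\lambda) a_n$.
So both hold for all $n \geq 1$ by induction, and $a_{2m} \geq \lambda^m a_0$.
\end{proof}

For the upper bound we write $\fib(u) = \cone(u)[-1]$.
The octahedral axiom attaches to morphisms $X \xrightarrow{u} Y \xrightarrow{u'} Z$ a triangle
\begin{equation}\label{eq:oct}
\fib(u) \to \fib(u'u) \to \fib(u') \to \cone(u),
\end{equation}
whose last arrow is, up to sign, the composite $\fib(u') \to Y \to \cone(u)$.

\begin{lem}\label{lem:upper}
We have $\delta(F_{2m}) + \delta(F_{2m+1}) = O(m \lambda^m)$.
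\end{lem}

\begin{proof}
Choose a non-zero homogeneous element $x_1 \in V$, and define
\[
f_0 = 0, \qquad f_1 = \max\{\delta(F_1), \delta(\fib x_1)\}, \qquad f_{n+1} = v_n f_n - f_{n-1}.
\]
Two steps of this recurrence are given by the matrix
\[
\begin{pmatrix} v_2 & -1 \\ 1 & 0 \end{pmatrix}
\begin{pmatrix} v_1 & -1 \\ 1 & 0 \end{pmatrix}.
\]
It has determinant $1$ and trace $\mu - 2$, so its eigenvalues are $\lambda^{\pm 1}$.
Hence $f_{2m}$ and $f_{2m+1}$ are $O(m\lambda^m)$, and it suffices to prove the following for all $n \geq 1$.
\begin{itemize}
\item[$(*_n)$] We have $\delta(F_n) \leq f_n$, and for some $i$ there is a non-zero morphism $x \colon F_n \to F_{n-1}[i]$ with $\delta(\fib x) \leq f_n - e^{it} f_{n-1}$.
\end{itemize}

The statement $(*_1)$ holds by the choice of $f_0$ and $f_1$.
Assume $(*_n)$.
Since $x \neq 0$ and $N \geq 2$, there is a graded decomposition $V_n = kx \oplus kx' \oplus W$ with $x' \neq 0$ of some degree $j$.
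The triangle \eqref{eq:helix} becomes
\[
F_{n+1} \xrightarrow{g} F_n[-i] \oplus F_n[-j] \oplus (W \otimes F_n) \xrightarrow{\ev} F_{n-1},
\]
where $\ev$ restricts to $x[-i]$ on the first summand.
Let $y$ and $z$ be the second and third components of $g$.
By Lemma~\ref{lem:helix}, the morphism $y \colon F_{n+1} \to F_n[-j]$ is non-zero.

The morphism $(y,z)$ is $g$ followed by the projection that kills $F_n[-i]$.
For this composition the last arrow of \eqref{eq:oct} is $\pm x[-i]$, so $\fib(y,z) \simeq (\fib x)[-i]$.
In turn, $y$ is $(y,z)$ followed by the projection that kills $W \otimes F_n$.
So \eqref{eq:oct} gives a triangle
\[
(\fib x)[-i] \to \fib y \to W \otimes F_n.
\]
Using $(*_n)$ and $v_n = e^{-it} + e^{-jt} + |W|$, we get
\[
\delta(\fib y) \leq e^{-it} f_n - f_{n-1} + |W| f_n = f_{n+1} - e^{-jt} f_n.
\]
The triangle $\fib y \to F_{n+1} \to F_n[-j]$ now gives $\delta(F_{n+1}) \leq f_{n+1}$.
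Thus $(*_{n+1})$ holds, with $y$ as the required morphism.
\end{proof}

\section{Entropy of the composition}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Put $\Phi = T_2 \circ T_1$ and $E = E_1 \oplus E_2$.
By \eqref{eq:twist} and the octahedral axiom, the composite $X \to T_1 X \to \Phi X$ has its cone in $\langle E \rangle$ for every $X$.
By Proposition~\ref{prop:reduction}, it is enough to show that
\[
\lim_{m \to \infty} \frac1m \log \delta(\Phi^m E) = \ell(t).
\]

If $\Phi^r E \simeq E[s]$ for some $r \geq 1$, then $\delta(\Phi^{rm+j} E) = e^{smt} \delta(\Phi^j E) > 0$, and the limit is $st/r$.
When $E_1$ is a shift of $E_2$, this applies with $(r,s) = (1, 2-2d)$.
Since $\Phi = \Psi[2-d]$, Lemma~\ref{lem:small} shows that it applies with $(r,s) = (1,1-d)$ when $N = 0$, and with $(r,s) = (3,4-3d)$ when $N = 1$.

In the remaining case we use $\Psi^m E = F_{2m} \oplus F_{2m+1}$.
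Lemmas~\ref{lem:lower} and~\ref{lem:upper}, together with \eqref{eq:basic}, give
\[
e^{-dt} \lambda^m \leq p(E_1, \Psi^m E) \leq p(E_1,G) \, \delta(\Psi^m E) = O(m\lambda^m).
\]
As $\delta(\Phi^m E) = e^{(2-d)mt} \delta(\Psi^m E)$, the limit is $(2-d)t + \log \lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Take $t = 0$ in Theorem~\ref{thm:all}.
For $N \geq 2$ we have $\mu(0) = N^2$, so
\[
\lambda(0) = \frac{N^2 - 2 + \sqrt{N^4 - 4N^2}}{2}.
\]
This equals $1$ for $N = 2$ and exceeds $1$ for $N \geq 3$.
If $E_1$ is a shift of $E_2$, then $N = 2$.
Hence $\ell(0) = 0$ for $N \leq 2$, and $\ell(0) = \log\lambda(0) > 0$ for $N \geq 3$.
\end{proof}

\begin{rmk}\label{rmk:compare}
The statements about $h_t$ in the two theorems of \cite[Section 4]{BK} concern $N \leq 2$ and assume $\Hom_{D^b(k)}(V,V[d]) = 0$.
This assumption implies that $E_1$ is not a shift of $E_2$, since otherwise $V$ would be a shift of $k \oplus k[-d]$.

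If $N = 2$ and the two degrees of $V$ differ by $w \geq 0$, then $\mu(t) = 2 + e^{wt} + e^{-wt}$, so $\lambda(t) = e^{w|t|}$.
For $N = 0, 1, 2$ we therefore have, respectively,
\[
\ell(t) = (1-d)t, \qquad \ell(t) = \left(\tfrac43 - d\right)t, \qquad \ell(t) = (2-d)t + w|t|.
\]
Theorem~\ref{thm:all} gives $h_t(T_2 \circ T_1) = \ell(t)$ wherever $\ell(t) \geq 0$, and $h_t(T_2 \circ T_1) \leq 0$ elsewhere.
If a non-zero object is orthogonal to both $E_1$ and $E_2$, then $E_1 \oplus E_2$ is not a split-generator, and the last inequality is an equality.

These are the statements of \cite{BK}.
The four cases listed there for $N = 2$ correspond to the signs of the slopes $2-d-w$ and $2-d+w$.
The smoothness of $\T$ assumed there for those cases is not needed.
\end{rmk}

\section{Comparison with the spectral radius}

Let $K_{\mathrm{num}}(\T)$ be the Grothendieck group of $\T$ modulo the radical of the Euler form, and assume that it has finite positive rank.
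The equality conjectured by Kikuta and Takahashi \cite{KT} is $h_0(\Phi) = \log \rho([\Phi])$, where $\rho([\Phi])$ is the spectral radius of $\Phi$ on this group.
The following extends the criterion of \cite[Section 5]{BK}.

\begin{cor}\label{cor:KT}
Assume that $E_1$ is not a shift of $E_2$.
The equality $h_0(T_2 \circ T_1) = \log \rho([T_2 \circ T_1])$ fails if and only if $N \geq 3$ and $V$ is non-zero both in an even and in an odd degree.
\end{cor}

\begin{proof}
Let $\chi = \sum_i (-1)^i \dim V^i$, and let $U \subset K_{\mathrm{num}}(\T) \otimes \mathbb{Q}$ be the span of $[E_1]$ and $[E_2]$.
By \eqref{eq:twist}, the map $[T_2 \circ T_1] = \pm[\Psi]$ preserves $U$ and induces the identity on the quotient by $U$.
By \eqref{eq:helix} we have $[F_{n+1}] + [F_{n-1}] = \chi [F_n]$, and hence
\[
[F_{n+2}] + [F_{n-2}] = (\chi^2 - 2)[F_n] \qquad (n \geq 2).
\]
So the restriction of $[\Psi]$ to $U$ is annihilated by $z^2 - (\chi^2-2)z + 1$.

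If $|\chi| \leq 2$, the roots of this polynomial have modulus $1$.
If $|\chi| \geq 3$, then $U \neq 0$ and the polynomial is irreducible over $\mathbb{Q}$, so both roots are eigenvalues.
Thus $\log \rho([T_2 \circ T_1])$ is given by the formula of Theorem~\ref{thm:zero} with $|\chi|$ in place of $N$.
That formula vanishes for $N \leq 2$ and is strictly increasing for $N \geq 2$.
Finally, $|\chi| \leq N$, with equality exactly when all degrees of $V$ have the same parity.
\end{proof}

\end{document}
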